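\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=2.7cm]{geometry}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ab}{\mathbf A}
\newcommand{\Bb}{\mathbf B}
\newcommand{\nf}{\mathbf n}
\newcommand{\eb}{\mathbf e}
\newcommand{\D}{\mathsf D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tn}[1]{\|#1\|_{\mathsf D}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[The 3D bag model in a strong magnetic field]{The 3D Robin Laplacian with spin:\\ the MIT bag model in a strong magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
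The square of the MIT bag operator is a Robin Laplacian acting on spinors. We find its strong field asymptotics in an arbitrary smooth bounded 3D domain. For a fixed Robin parameter and any non-vanishing field, the density of states is that of one-dimensional operators carried by the magnetic lines, and closed lines give a term that oscillates with the flux. When no line is trapped, the spectral gap is governed by the longest line. When the square of the Robin parameter dominates the field, the confining potential of the scalar problem cancels. The number of eigenvalues near zero is then given by the magnetic flux through the boundary.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Magnetic Robin Laplacian with spin}
Let $\Omega\subset\R^3$ be a bounded domain with $C^\infty$ boundary $\Gamma$, outward unit normal $\nf$ and mean curvature $\kappa$ (equal to $1$ for the unit ball). We fix $\Ab\in C_c^\infty(\R^3;\R^3)$ and set $\Bb=\operatorname{curl}\Ab$. For a field strength $b\geq1$ and $\gamma\in\R$, let
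\[
\nabla_b=\nabla+ib\Ab,\qquad \D=\sigma\cdot\nabla_b,\qquad T=\D-\gamma,
\]
where $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices. The domains of $T$ and of $T^*=-\D-\gamma$ are $\mathcal D_+$ and $\mathcal D_-$ respectively, where
\[
\mathcal D_\pm=\{u\in H^1(\Omega;\C^2):\ (\sigma\cdot\nf)u=\pm u\ \text{ on }\Gamma\}.
\]
With the Dirac matrices $\alpha=\left(\begin{smallmatrix}0&\sigma\\ \sigma&0\end{smallmatrix}\right)$ and $\beta=\left(\begin{smallmatrix}0&i\\-i&0\end{smallmatrix}\right)$, the operator
\[
H=\begin{pmatrix}0&iT^*\\-iT&0\end{pmatrix}=-i\alpha\cdot\nabla_b-\gamma\beta
\]
is the Dirac operator of mass $-\gamma$ with the MIT bag condition $-i\beta(\alpha\cdot\nf)\psi=\psi$. It is self-adjoint on $\mathcal D_+\oplus\mathcal D_-$ \cite{ALR,OV}. Its eigenvalues are $\pm\lambda_n$, where
\[
0\leq\lambda_1(\gamma,b)\leq\lambda_2(\gamma,b)\leq\dots
\]
are the singular values of $T$. We denote by $(u_n)$ an orthonormal basis with $T^*Tu_n=\lambda_n^2u_n$, and by $N(\lambda)$ the number of $n$ such that $\lambda_n\leq\lambda$.

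The operator $T^*T$ is a magnetic Robin Laplacian with a Zeeman term: for $u\in\mathcal D_+$,
\begin{equation}\label{eq:robin}
\|Tu\|^2=\int_\Omega\Big(|\nabla_bu|^2+b\langle\sigma\cdot\Bb\,u,u\rangle+\gamma^2|u|^2\Big)\dd x-\int_\Gamma(\gamma-\kappa)|u|^2\dd S .
\end{equation}
The same formula gives $\|T^*u\|^2$ for $u\in\mathcal D_-$. This paper describes the $\lambda_n$ as $b\to+\infty$.

\subsection{Earlier results}
Helffer, Kachmar and Raymond \cite{HKR} studied the scalar analogue of \eqref{eq:robin} for $b=\gamma^p$, $0<p<2$, $\gamma\to+\infty$. They showed that the mean curvature potential found in \cite{PP} is replaced by
\begin{equation}\label{eq:HKR}
b\,|\Bb\cdot\nf|-2\gamma\kappa .
\end{equation}
For $p=1$, the low-lying eigenfunctions are confined near the minima of this function.

Without magnetic field, the bag operator with $\gamma\to+\infty$ reduces to an operator on $\Gamma$ \cite{ALR,MOP}. Its strong field limit has been analyzed in dimension two by Barbaroux, Le Treust, Raymond and Stockmeyer \cite{BLRS}. There, the eigenvalues nearest to zero are exponentially small on one side of zero and of order $\sqrt b$ on the other. In dimension three, variables separate in a slab with a perpendicular uniform field \cite{EST}, but we know of no asymptotic result for a general bounded domain. Even without boundary, strong fields of variable direction are delicate. For the Pauli operator, Erd\H os and Solovej obtained semiclassical asymptotics under a restriction on the field strength \cite{ES1}, and Lieb--Thirring bounds that are linear in the field \cite{ES2}.

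\subsection{Reduction to the magnetic lines}
In our first two theorems, $\gamma$ is fixed and
\begin{equation}\label{eq:B}
\Bb\neq0\quad\text{on }\overline\Omega .
\end{equation}
Set $\eb=-\Bb/|\Bb|$. The \emph{line} of $x\in\Omega$ is the maximal solution $c:(s_-,s_+)\to\Omega$ of $c'=\eb(c)$, $c(0)=x$. For $\ell>0$, let $\nu_j(\ell)^2$, with $\nu_j(\ell)>0$, and $f_{j,\ell}$ ($j\geq1$) be the eigenvalues and normalized eigenfunctions of
\begin{equation}\label{eq:1D}
-\frac{\mathrm d^2}{\mathrm ds^2}+\gamma^2\quad\text{on }(0,\ell),\qquad f(0)=0,\quad f'(\ell)=\gamma f(\ell).
\end{equation}
We attach to $x$ a measure $\rho_x$ on $[0,\infty)$, defined on $F\in C_c([0,\infty))$ as follows.
\begin{itemize}
\item[(F)] If $\ell=s_+-s_-$ is finite,
\[\rho_x(F)=\sum_{j\geq1}F(\nu_j(\ell))\,|f_{j,\ell}(-s_-)|^2 .\]
\item[(I)] If the line is infinite and not closed,
\[\rho_x(F)=\frac1{2\pi}\int_\R F\big(\sqrt{\xi^2+\gamma^2}\big)\dd\xi .\]
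\item[(C)] If the line is closed, with length $\ell$ and flux $\Phi=\oint\Ab\cdot\eb\dd s$,
\[\rho_x(F)=\frac1\ell\sum_{j\in\mathbb Z}F\Big(\sqrt{\xi_j^2+\gamma^2}\Big),\qquad \xi_j=\frac{2\pi j+b\Phi+\theta(x)}{\ell}.\]
\end{itemize}
The phase $\theta(x)$ is independent of $b$ and $\gamma$. It is defined in Appendix~\ref{sec:closed} for almost every $x$ of type (C).

\begin{thm}\label{thm:weyl}
Assume \eqref{eq:B}, and fix $\gamma\in\R$ and $F\in C_c([0,\infty))$. As $b\to+\infty$,
\begin{equation}\label{eq:local}
\frac{2\pi}{b|\Bb(x)|}\sum_nF(\lambda_n)|u_n(x)|^2-\rho_x(F)\longrightarrow0
\end{equation}
almost everywhere and in $L^1(\Omega)$. Consequently,
\begin{equation}\label{eq:trace}
\frac{2\pi}{b}\sum_nF(\lambda_n)=\int_{\{\Bb\cdot\nf>0\}}\sum_{j\geq1}F\big(\nu_j(\ell(y))\big)\,\Bb\cdot\nf\dd S(y)+\int_{K}\rho_x(F)\,|\Bb|\dd x+o(1),
\end{equation}
where $\ell(y)$ is the length of the line entering $\Omega$ at $y\in\Gamma$, and $K$ is the set of points of type {\rm(I)} or {\rm(C)}.
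\end{thm}

\begin{rem}
No assumption is made on the dynamics of $\Bb$ or on the way the lines meet $\Gamma$. If the closed lines fill a null set, the right side of \eqref{eq:trace} has a limit. On a closed line with $\Phi\neq0$, the measure $\rho_x$ is a non-constant periodic function of $b$. This is a Little--Parks effect in the leading term of the local density of states.
\end{rem}

Next we consider the edge of the spectrum. Let $\ell_*$ be the supremum of $s_+-s_-$ over all lines. Let $\bar\ell\geq\ell_*$ be the same supremum for integral curves of $\eb$ contained in $\overline\Omega$.

\begin{thm}\label{thm:gap}
Assume \eqref{eq:B} and $\bar\ell<\infty$. For all $\gamma\in\R$ and $n\geq1$,
\[
0<\nu_1(\bar\ell)\leq\liminf_{b\to+\infty}\lambda_n(\gamma,b)\leq\limsup_{b\to+\infty}\lambda_n(\gamma,b)\leq\nu_1(\ell_*).
\]
\end{thm}

\begin{rem}
If $\Omega$ is convex and $\Bb$ is uniform, then $\bar\ell=\ell_*$ is the length of the longest chord parallel to $\Bb$, and $\lambda_n\to\nu_1(\ell_*)$. In the massless case,
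\[
\lim_{b\to+\infty}\lambda_n(0,b)=\frac{\pi}{2\ell_*}.
\]
Thus the gap stays open, in contrast with dimension two. For the unit ball, $|\Bb|=1$ and $\gamma=0$, Theorem~\ref{thm:weyl} gives
\[
N(\lambda)=\frac b2\sum_{j\geq1}\Big(1-\frac{(2j-1)^2\pi^2}{16\lambda^2}\Big)_++o(b).
\]
\end{rem}

\subsection{Large Robin parameter}
The last theorem covers the whole range of parameters of \cite{HKR}, and it does not require \eqref{eq:B}. We write $a_-=\max(-a,0)$.

\begin{thm}\label{thm:large}
Let $b\to+\infty$ and $\gamma/\sqrt b\to+\infty$. For every fixed $\lambda>0$,
\[
\frac{2\pi}b\sum_{\lambda_n\leq\lambda}|u_n|^2\dd x\ \rightharpoonup\ (\Bb\cdot\nf)_-\dd S
\]
weakly as measures on $\overline\Omega$. In particular,
\[
N(\lambda)=\frac b{4\pi}\int_\Gamma|\Bb\cdot\nf|\dd S+o(b).
\]
\end{thm}

So both terms of \eqref{eq:HKR} disappear. The Zeeman term cancels the first one where $\Bb\cdot\nf<0$, and the boundary term $\kappa$ in \eqref{eq:robin} cancels the second one.

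\begin{rem}
We do not estimate the remainders. We also leave open the intermediate range where $\gamma\to+\infty$ with $\gamma=\mathcal O(\sqrt b)$.
\end{rem}

\subsection{Structure of the paper}
The main obstacle is a boundary layer of width $b^{-1/2}$, in which the spin turns from $\eb$ to $\nf$. We avoid computing it, because the boundary condition makes $\Gamma$ absorb the current $\langle\sigma u,u\rangle$. Section~\ref{sec:apriori} shows that this current follows the magnetic lines. Sections~\ref{sec:lower} and~\ref{sec:upper} give matching bounds for the energy along a single line, the upper one by Gaussian beams \cite{Ra}. Section~\ref{sec:proofs} deduces Theorems~\ref{thm:weyl} and~\ref{thm:gap} from the extremal property of reproducing kernels, an idea taken from Berman's work on Bergman kernels \cite{Be}. Theorem~\ref{thm:large} is proved in Section~\ref{sec:large}. Closed lines are treated in Appendix~\ref{sec:closed}. Their role is like that of periodic trajectories in two-term Weyl laws \cite{SV}.

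\section{A priori estimates}\label{sec:apriori}

Except in Section~\ref{sec:large}, $\gamma$ is fixed and \eqref{eq:B} holds. Constants $C$ are independent of $b$.

\subsection{Preliminaries}
We set $\tn u^2=\|u\|^2+\|\D u\|^2$ and $P_\pm=\frac12(1\pm\sigma\cdot\eb)$. Then
\begin{equation}\label{eq:square}
-\D^2=-\nabla_b^2-b|\Bb|(P_+-P_-).
\end{equation}
The current $J=\langle\sigma u,u\rangle$ satisfies $|J|=|u|^2$ and $J\cdot\eb=|u|^2-2|P_-u|^2$. Hence
\begin{equation}\label{eq:J}
\big|J-|u|^2\eb\big|=2|u||P_-u| .
\end{equation}
Moreover $\operatorname{div}J=2\Re\langle\D u,u\rangle$, and $J=|u|^2\nf$ on $\Gamma$ if $u\in\mathcal D_+$. For $u\in\mathcal D_+$ and a real Lipschitz function $h$, we get
\begin{equation}\label{eq:flux}
\int_\Omega J\cdot\nabla h\dd x+2\Re\int_\Omega h\langle\D u,u\rangle\dd x=\int_\Gamma h|u|^2\dd S .
\end{equation}
Taking $h=1$ gives
\begin{equation}\label{eq:tr}
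\|u\|_{L^2(\Gamma)}\leq\tn u\leq\|(\D+1)u\| .
\end{equation}
The adjoint satisfies the same bound, so $\D+1:\mathcal D_+\to L^2$ is invertible. In particular $T$ has index zero.

Formula \eqref{eq:robin} is proved in \cite{ALR} for $b=0$. The field adds $b\int_\Omega\Ab\cdot\operatorname{curl}J$ to $\|\D u\|^2-\|\nabla_bu\|^2$, and this equals $b\int_\Omega\Bb\cdot J$ because $J$ is normal to $\Gamma$.

Finally, the boundary conditions are elliptic \cite{HMR,BB}. Thus, for $k=0,1$ and $w\in\mathcal D_\pm$,
\begin{equation}\label{eq:ell}
\|w\|_{H^{k+1}(\Omega)}\leq C\big(\|\sigma\cdot\nabla w\|_{H^k(\Omega)}+\|w\|\big)
\end{equation}
whenever the right side is finite.

\subsection{Spin polarization}

\begin{lemma}\label{lem:spin}
For $u\in\mathcal D_+$ and real $\chi\in C_c^\infty(\Omega)$,
\[
\|P_-u\|\leq Cb^{-1/4}\tn u,\qquad \|\chi P_-u\|\leq C_\chi b^{-1/2}\tn u .
\]
\end{lemma}

\begin{proof}
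Let $\chi\in C^\infty(\overline\Omega)$ be real and $f=\chi P_-u$. Let $w\in H^2\cap H^1_0$ solve $(-\nabla_b^2+b|\Bb|)w=f$. Testing with $w$ gives
\[
b\|w\|+\sqrt b\,\|\nabla_bw\|+\|\nabla_b^2w\|\leq C\|f\| .
\]
Let $X$ be a smooth vector field equal to $\nf$ on $\Gamma$. Since $w=0$ on $\Gamma$ and the commutators of the components of $\nabla_b$ are $\mathcal O(b)$, integration by parts gives the Rellich identity
\[
\int_\Gamma|\nabla_bw|^2\dd S=2\Re\langle\nabla_b^2w,X\cdot\nabla_bw\rangle+\mathcal O\big(\|\nabla_bw\|^2+b\|w\|\|\nabla_bw\|\big).
\]
The right side is at most $Cb^{-1/2}\|f\|^2$. Set $z=\chi P_-w$. By \eqref{eq:square}, $-\D^2z=\chi P_-f+r$, with $\|r\|\leq C(\|\nabla_bw\|+\|w\|)$. Therefore
\begin{align*}
\|f\|^2&=\langle\D u,\D z\rangle-\int_\Gamma\langle u,\D z\rangle\dd S-\langle u,r\rangle\\
&\leq C_\chi\big(b^{-1/2}+b^{-1/4}\|\chi\|_{L^\infty(\Gamma)}\big)\tn u\|f\| ,
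\end{align*}
where we used \eqref{eq:tr}. Both claims follow.
\end{proof}

\begin{lemma}\label{lem:slab}
Let $\chi,t\in C^1(\overline\Omega)$ be real, with $\eb\cdot\nabla t\geq\frac12$ on $\operatorname{supp}\chi$. For $u\in\mathcal D_+$,
\[
\sqrt b\int_{\{|t|\leq3b^{-1/2}\}}\chi^2|u|^2\dd x\leq C\big(\|u\|\tn u+\sqrt b\,\|\chi P_-u\|^2\big)\leq C'\tn u^2 .
\]
The constants depend on $\chi$ and $t$ only through their $C^1$ norms.
\end{lemma}

\begin{proof}
Apply \eqref{eq:flux} with $h=\chi^2\vartheta(\sqrt b\,t)$, where $\vartheta(r)=\min(\max(r,-3),3)-3\leq0$. This gives
\[
\sqrt b\int_{\{|t|\leq3b^{-1/2}\}}\chi^2J\cdot\nabla t\dd x\leq C\|u\|\tn u .
\]
By \eqref{eq:J}, $J\cdot\nabla t\geq\frac14|u|^2-C|P_-u|^2$ on $\operatorname{supp}\chi$. The second inequality comes from Lemma~\ref{lem:spin}.
\end{proof}

\subsection{Profiles}
For $x\in\overline\Omega$, let $\varphi_x$ be the quadratic polynomial vanishing at $x$ such that
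\[
(\Ab-\nabla\varphi_x)(x+y)=\tfrac12\Bb(x)\times y+\mathcal O(|y|^2).
\]
Let $x\in\Omega$, and consider a sequence $u_b\in\mathcal D_+$ with $b\to+\infty$ and $\tn{u_b}$ bounded. A \emph{profile} of $(u_b)$ at $x$ is a weak limit in $L^2_{\rm loc}(\R^3)$, along a subsequence, of
\[
U_b(Y)=b^{-1/2}\big(e^{ib\varphi_x}u_b\big)(x+b^{-1/2}Y).
\]
We always restrict to that subsequence. We use direct orthonormal coordinates with $Y_3$ along $\eb(x)$.

\begin{lemma}\label{lem:profile}
Profiles exist. A profile $U$ is independent of $Y_3$ and satisfies $P_-(x)U=0$. With $\|U\|_\perp^2=\int_{\R^2}|U|^2\dd Y_1\dd Y_2$,
\begin{equation}\label{eq:profile}
\frac{2\pi}{|\Bb(x)|}|U(0)|^2\leq\|U\|_\perp^2\leq C_x\liminf\|u_b\|\tn{u_b}.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:slab} with $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $x$, and with $t(y)=(y-x)\cdot\eb(x)$ and its translates. This bounds $U_b$ in $L^2_{\rm loc}$. The interior estimate of Lemma~\ref{lem:spin} gives $P_-(x)U=0$. After rescaling, the bound on $\D u_b$ gives
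\[
\sigma\cdot\big(\nabla+\tfrac i2\Bb(x)\times Y\big)U=0 .
\]
In a spin basis adapted to the coordinates, $U=(\phi,0)$. With $z=Y_1+iY_2$, the equation reads $\partial_3\phi=0$ and $(2\partial_{\bar z}+\frac12|\Bb(x)|z)\phi=0$. So $\phi$ is an entire function times $e^{-|\Bb(x)||z|^2/4}$, and the mean value property gives the first inequality in \eqref{eq:profile}. The second follows from Lemma~\ref{lem:slab} and weak lower semicontinuity, since $\sqrt b\,\|\chi P_-u_b\|^2\to0$.
\end{proof}

Let $\mathcal H_\Lambda$ be the span of the $u_n$ with $\lambda_n\leq\Lambda$.

\begin{lemma}\label{lem:sup}
For $u\in\mathcal H_\Lambda$, we have $\|u\|^2_{L^\infty}\leq C_\Lambda b\|u\|^2$. If a bounded sequence $u_b\in\mathcal H_\Lambda$ has profile $U$ at $x\in\Omega$, then $b^{-1/2}u_b(x)\to U(0)$.
\end{lemma}

\begin{proof}
Let $\|u\|=1$ and $x\in\overline\Omega$. We work in the gauge $\Ab-\nabla\varphi_x$, and set $Q_r=\Omega\cap B(x,rb^{-1/2})$. On $Q_3$ we then have $b\Ab=\mathcal O(\sqrt b)$ and $\nabla(b\Ab)=\mathcal O(b)$. Lemma~\ref{lem:slab} gives $\|u\|_{L^2(Q_3)}\leq Cb^{-1/4}$, uniformly in $x$.

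The spinor $v=Tu$ lies in $\mathcal D_-$, and $\tn v\leq C$. Applying \eqref{eq:ell} with $k=0$ and a cutoff, we get
\[
\|\nabla u\|_{L^2(Q_2)}\leq Cb^{1/4},\qquad\|\nabla v\|_{L^2(Q_2)}\leq Cb^{1/2}.
\]
Let $\chi$ be a cutoff at scale $b^{-1/2}$, equal to $1$ on $Q_1$ and vanishing outside $Q_2$. Then
\[
\sigma\cdot\nabla(\chi u)=(\sigma\cdot\nabla\chi)u+\chi(v+\gamma u-ib\,\sigma\cdot\Ab\,u)
\]
is $\mathcal O(b^{3/4})$ in $H^1$. So $\|\chi u\|_{H^1}\leq Cb^{1/4}$ and $\|\chi u\|_{H^2}\leq Cb^{3/4}$. Agmon's inequality $\|w\|_{L^\infty}^2\leq C\|w\|_{H^1}\|w\|_{H^2}$ gives the first claim. The same bounds show that $U_b$ is bounded in $H^2$ of the unit ball, which gives the second.
\end{proof}

\subsection{Regular points}
We call $x\in\Omega$ \emph{regular} in each of the following cases:
\begin{itemize}
\item it is of type (F), and its line is transverse to $\Gamma$ at both ends;
\item it is of type (I), and $(s_-,s_+)=\R$;
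\item it is of type (C), and the linearized Poincar\'e map of its line is the identity.
\end{itemize}

\begin{lemma}\label{lem:regular}
Almost every point of $\Omega$ is regular.
\end{lemma}

\begin{proof}
Let $\phi_t$ be the flow of $\Bb$. A point whose line has a tangential end is a critical value of $\Gamma\times\R\ni(y,t)\mapsto\phi_t(y)$. By Sard's theorem these points form a null set.

Let $K_+$ be the set of points whose forward orbit stays in $\Omega$. Since $\phi_t$ preserves volume and $\phi_n(K_+)\subset K_+$, almost every point of $K_+$ lies in $\bigcap_{n\geq0}\phi_n(K_+)$, and thus has its whole orbit in $\Omega$. The same applies to backward orbits.

Finally, the closed lines are described by the fixed points of countably many smooth local return maps on transverse discs. Such a map has derivative equal to the identity at every density point of its fixed point set.
\end{proof}

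Let $x$ be regular of type (F) or (I). For $\mu>0$, set
\begin{equation}\label{eq:G}
G_x(\mu)=\int\frac{\mathrm d\rho_x(\lambda)}{\lambda^2+\mu}=\sup_f\frac{|f(0)|^2}{\|f'-\gamma f\|^2+\mu\|f\|^2}.
\end{equation}
Here $f\in H^1(s_-,s_+)$, with $f(s_-)=0$ in case (F). Both expressions equal the value at $(0,0)$ of the Green function of the one-dimensional operator.

\section{Lower bound on the energy}\label{sec:lower}

We integrate the inequality $|Tu|^2\geq2h\Re\langle Tu,u\rangle-h^2|u|^2$, and use \eqref{eq:flux} and \eqref{eq:J}. For $u\in\mathcal D_+$ and every Lipschitz function $h$ with $h\geq0$ on $\Gamma$, this gives
\begin{equation}\label{eq:riccati}
\|Tu\|^2\geq-\int_\Omega\big(\eb\cdot\nabla h+2\gamma h+h^2\big)|u|^2\dd x-2\int_\Omega|\nabla h||u||P_-u|\dd x .
\end{equation}

\begin{proposition}\label{prop:lower}
Let $x$ be regular, $\mu>0$ and $k=\sqrt{\gamma^2+\mu}$. If $(u_b)$ has profile $U$ at $x$, then
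\[
\|U\|_\perp^2\leq G_x(\mu)\liminf\big(\|Tu_b\|^2+\mu\|u_b\|^2\big).
\]
In case {\rm(C)}, $G_x$ denotes a function independent of $(u_b)$ such that $G_x(\mu)=\frac1{2k}+\mathcal O(e^{-ck})$ as $\mu\to\infty$, for some $c>0$.
\end{proposition}

\begin{proof}
We choose an interval $[a_-,a_+]$ around $0$ and two solutions $h_\pm$ of the Riccati equation $h'+2\gamma h+h^2=\mu$. Let $\varepsilon>0$ be small.
\begin{itemize}
\item In case (F), take $a_-=s_-$, $a_+=s_+-\varepsilon$, $h_+(a_+)=0$, and
\[h_-(s)=k\coth\big(k(s-s_-+\varepsilon)\big)-\gamma>0 .\]
\item In case (I), take $a_\pm=\pm1/\varepsilon$ and $h_\pm(a_\pm)=0$.
\item In case (C), take $a_\pm=\pm\ell/4$ and $h_\pm(a_\pm)=0$.
\end{itemize}
Set $d=h_-(0)-h_+(0)>0$. The functions $h_\pm+\gamma$ are logarithmic derivatives of solutions of $f''=k^2f$. By the Wronskian formula for the Green function, $1/d\to G_x(\mu)$ as $\varepsilon\to0$ in cases (F) and (I). In case (C) we define $G_x=1/d$. The stated estimate holds because
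\[
h_\pm(0)+\gamma=k\tanh\big(\operatorname{artanh}(\gamma/k)\mp k\ell/4\big).
\]

The arc $c([a_-,a_+])$ has a flow box with coordinates $(y,s)\in\Sigma\times[a_-,a_+]$, in which $\eb=\partial_s$. In case (F) the box meets $\Gamma$ exactly in the face $\{s=a_-\}$. In the other cases it does not meet $\Gamma$. Let $\chi\in C_c^\infty(\Sigma;[0,1])$ equal $1$ near the central line. Let $\vartheta$ be continuous, equal to $0$ on $(-\infty,-1]$, to $1$ on $[1,\infty)$, and affine in between. Set
\[
h=\chi(y)\big(h_-(s)+\vartheta(\sqrt b\,s)(h_+(s)-h_-(s))\big),
\]
extended by zero. This function is Lipschitz on $\overline\Omega$ and nonnegative on $\Gamma$. Let $S$ be the slab $\{y\in\operatorname{supp}\chi,\ |s|\leq b^{-1/2}\}$. Since $\chi^2\leq\chi$,
\[
\eb\cdot\nabla h+2\gamma h+h^2\leq\mu+\big(C-\tfrac12d\sqrt b\,\chi\big)\mathbf 1_S,\qquad|\nabla h|\leq C+C\sqrt b\,\mathbf 1_S .
\]
Lemmas~\ref{lem:spin} and~\ref{lem:slab} give $\|u_b\|_{L^2(S)}=\mathcal O(b^{-1/4})$, $\|P_-u_b\|_{L^2(S)}=\mathcal O(b^{-1/2})$ and $\|P_-u_b\|=\mathcal O(b^{-1/4})$. Hence \eqref{eq:riccati} yields
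\[
\|Tu_b\|^2+\mu\|u_b\|^2\geq\tfrac12d\sqrt b\int_S\chi|u_b|^2\dd x-Cb^{-1/4}.
\]
By weak lower semicontinuity, the lower limit of the right side is at least
\[
\frac d2\int_{\{|\nabla s(x)\cdot Y|\leq1\}}|U|^2\dd Y=d\,\|U\|_\perp^2 ,
\]
because $\eb\cdot\nabla s=1$. It remains to let $\varepsilon\to0$.
\end{proof}

\section{Upper bound on the energy}\label{sec:upper}

\subsection{Beams along a magnetic line}\label{sec:beam}
Let $c$ be the line of $x$, and $\omega(s)=|\Bb(c(s))|$. Choose a direct orthonormal frame $(\eb_1,\eb_2,\eb_3)(s)$ with $\eb_3=c'$ and with $\eb_1',\eb_2'$ parallel to $\eb_3$. Choose a smooth $R(s)\in SU(2)$ with $R^*(\sigma\cdot\eb_j)R=\sigma_j$. In the tubular coordinates
\[
(s,y)\mapsto c(s)+y_1\eb_1(s)+y_2\eb_2(s),
\]
the metric is $g^2\mathrm ds^2+\mathrm dy^2$, with $g=1+\mathcal O(|y|)$.

\begin{lemma}\label{lem:beam}
Let $I\subset(s_-,s_+)$ be a compact interval around $0$. There are smooth spinors $w_b$ on a thin tube over $I$, vanishing for $|y|\geq b^{-1/4}$, such that as $b\to+\infty$:
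\begin{enumerate}
\item $\|\D w_b\|+\|P_-w_b\|\to0$;
\item $\int|w_b(s,y)|^2g\dd y\to1$, uniformly in $s\in I$;
\item $(w_b)$ has a profile $W$ at $x$, with $|W(0)|^2=|\Bb(x)|/2\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi(s,y)$ be the integral of $\Ab$ along the axis from $x$ to $c(s)$, and then along the radial segment. Since $\Bb=-\omega\eb_3$ on the axis, we have, as $1$-forms,
\begin{equation}\label{eq:gauge}
\Ab-\mathrm d\varphi=\tfrac12\omega(y_2\,\mathrm dy_1-y_1\,\mathrm dy_2)+Q_s(\sqrt\omega\,y)\,\mathrm ds+\mathcal O(|y|^2)\,\mathrm dy+\mathcal O(|y|^3)\,\mathrm ds ,
\end{equation}
where $Q_s$ is a real quadratic form. We make the isometric substitution
\[
w=e^{-ib\varphi}\,(b\omega/g)^{1/2}R(s)\Psi(s,Y),\qquad Y=\sqrt{b\omega}\,y\in\R^2 .
\]
By Taylor expansion, $\D$ acts on $\Psi$ as
\begin{equation}\label{eq:expand}
\sqrt{b\omega}\,\D_\perp+\sigma_3\partial_s+iM(s)+b^{-1/2}r_b,\qquad
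\D_\perp=\sigma_1\big(\partial_1+\tfrac i2Y_2\big)+\sigma_2\big(\partial_2-\tfrac i2Y_1\big).
\end{equation}
Here $r_b$ is a first order operator in $(s,Y)$ with coefficients $\mathcal O(1+|Y|^3)$, and
\begin{equation}\label{eq:M}
M=\sigma_3\Big(Q_s(Y)-\frac{i\omega'}{2\omega}(Y\cdot\partial_Y+1)\Big)+\sigma_1q_{1,s}(Y)+\sigma_2q_{2,s}(Y)+M_0(s).
\end{equation}
The $q_{j,s}$ are real quadratic forms, and the matrix $M_0$ is independent of $Y$. The operator $M$ is symmetric, because $\D$ is formally skew-adjoint.

Let $\Pi$ be the orthogonal projection onto $\ker\D_\perp$ in $L^2(\R^2;\C^2)$. This kernel is the lowest Landau level with spin up. Recall that a metaplectic transformation identifies $L^2(\R^2)$ with $L^2(\R)\otimes L^2(\R)$. Under it, the entries of $\D_\perp$ become the creation and annihilation operators of the first factor, and $\ker\D_\perp$ becomes a copy of the second factor. It follows that $\Pi$ and $\D_\perp^{-1}(1-\Pi)$ preserve the Schwartz space. Also, $\Pi M\Pi$ is a real quadratic Hamiltonian on the second factor, so its propagator is unitary and preserves the Schwartz space.

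Define $\Psi_0(s)\in\ker\D_\perp$ and $\Psi_1(s)$ by
\begin{equation}\label{eq:transport}
\partial_s\Psi_0=-i\Pi M\Pi\Psi_0,\qquad\Psi_0(0)=(2\pi)^{-1/2}\big(e^{-|Y|^2/4},0\big),
\end{equation}
\[
\Psi_1=-i\omega^{-1/2}\D_\perp^{-1}(1-\Pi)M\Psi_0 .
\]
Both are smooth in $s$ with values in the Schwartz space. Let $\Psi$ be $\Psi_0+b^{-1/2}\Psi_1$ multiplied by a radial cutoff in $b^{1/4}y$. When \eqref{eq:expand} is applied to $\Psi$, the terms of order $\sqrt b$ and $1$ cancel. This gives (1) and (2). Property (3) follows from the initial condition, since $\varphi-\varphi_x$ vanishes to third order at $x$.
\end{proof}

For a smooth function $f(s)$, property (1) and the identity $\nabla s=\eb_3/g$ give
\begin{equation}\label{eq:fw}
\D(fw_b)=f'w_b+o(1)\quad\text{in }L^2 .
\end{equation}

\subsection{Trial states}

\begin{proposition}\label{prop:upper}
Let $x$ be regular of type {\rm(F)} or {\rm(I)}. Let $f\in C_c^\infty(\R)$, and in case {\rm(F)} assume that $f$ vanishes near $s_-$. There are $u_b\in\mathcal D_+$ with profile $f(0)W$ at $x$ such that
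\[
\|u_b\|\to\|f\|_{L^2(s_-,s_+)},\qquad\|Tu_b\|\to\|f'-\gamma f\|_{L^2(s_-,s_+)} .
\]
\end{proposition}

\begin{proof}
In case (I), take $u_b=fw_b$ and use \eqref{eq:fw}.

In case (F), the beam does not satisfy the boundary condition at the exit point. Let $\zeta(s)$ equal $1$ for $s\leq s_+-2\varepsilon$ and $0$ for $s\geq s_+-\varepsilon$, with $|\zeta'|\leq C/\varepsilon$. Set
\[
v=f\zeta'w_b,\qquad z=(\D+1)^{-1}v\in\mathcal D_+,\qquad u_b=f\zeta w_b-z .
\]
For fixed $\varepsilon$ and large $b$, we have $u_b\in\mathcal D_+$, and \eqref{eq:tr} gives $\tn z\leq\|v\|\leq C\varepsilon^{-1/2}$. By \eqref{eq:fw},
\begin{equation}\label{eq:Tub}
Tu_b=(f'-\gamma f)\zeta w_b+(1+\gamma)z+o(1).
\end{equation}

We now show that $z$ is small. Near the exit point, take a flow box with coordinates $(y,t)$, where $y\in\Gamma$ is the point of exit and $t\in[0,t_0]$ is the remaining length, with $t_0\leq1$. Let $\chi(y)\in[0,1]$ be a cutoff equal to $1$ near the central line. Set $h=1-\chi(y)(1-t/t_0)$ in the box and $h=1$ elsewhere. Then
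\[
h\geq0,\qquad2h-\eb\cdot\nabla h\geq1,
\]
and $h\leq C\varepsilon$ on $\operatorname{supp}v$ for large $b$. Apply \eqref{eq:flux} to $z$, with $\D z=v-z$. Using \eqref{eq:J} and Lemma~\ref{lem:spin}, we get
\[
\|z\|^2\leq2\|hv\|\|z\|+Cb^{-1/4}\tn z^2\leq C\varepsilon^{1/2}\|z\|+Cb^{-1/4}\varepsilon^{-1}.
\]
If $\varepsilon=\varepsilon(b)$ tends to zero slowly enough, then $\|z\|\to0$, and the two limits follow from \eqref{eq:Tub}. Near $x$ we have $\D z=-z$. Hence $\tn{\chi_0z}\to0$ for a cutoff $\chi_0$ supported near $x$, and the profile of $z$ vanishes by \eqref{eq:profile}.
\end{proof}

\section{Proof of Theorems~\ref{thm:weyl} and~\ref{thm:gap}}\label{sec:proofs}

\subsection{The density of states}
Consider the measures
\[
\rho_x^b=\frac{2\pi}{b|\Bb(x)|}\sum_n|u_n(x)|^2\delta_{\lambda_n}.
\]
For $\eta\in\C^2$ and $\mu>0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:extremal}
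\sum_{\lambda_n\leq\Lambda}\frac{|\langle u_n(x),\eta\rangle|^2}{\lambda_n^2+\mu}=\max\big\{|\langle u(x),\eta\rangle|^2:\ u\in\mathcal H_\Lambda,\ \|Tu\|^2+\mu\|u\|^2\leq1\big\}.
\end{equation}
By Lemma~\ref{lem:sup}, it follows that
\begin{equation}\label{eq:dom}
\rho_x^b([0,\Lambda])\leq C_\Lambda\qquad(x\in\Omega,\ b\geq1).
\end{equation}
Fix a regular point $x$, and let $\rho$ be a vague limit of $\rho_x^b$ along a sequence $b\to+\infty$.

Let $\eta_\pm$ be unit vectors in the ranges of $P_\pm(x)$. Apply Lemmas~\ref{lem:profile} and~\ref{lem:sup} and Proposition~\ref{prop:lower} to the maximizers in \eqref{eq:extremal}. For $\eta_-$, the maximum is $o(b)$. For $\eta_+$, it is at most $\frac{b|\Bb(x)|}{2\pi}G_x(\mu)+o(b)$. Adding the two and letting $\Lambda\to\infty$, we obtain
\begin{equation}\label{eq:stieltjes}
\int\frac{\mathrm d\rho(\lambda)}{\lambda^2+\mu}\leq G_x(\mu).
\end{equation}

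Suppose that $x$ is of type (F) or (I). Take $u_b$ from Proposition~\ref{prop:upper}, and write $u_b=u_b'+u_b''$ with $u_b'\in\mathcal H_\Lambda$ and $u_b''\perp\mathcal H_\Lambda$. Then $\|u_b''\|\leq C/\Lambda$ and $\tn{u_b''}\leq C$. By \eqref{eq:profile}, every profile $U''$ of $(u_b'')$ satisfies $|U''(0)|\leq C\Lambda^{-1/2}$. Using $u_b'$ in \eqref{eq:extremal}, together with Lemma~\ref{lem:sup}, gives
\[
\int_{[0,\Lambda]}\frac{\mathrm d\rho(\lambda)}{\lambda^2+\mu}\geq\frac{\big(|f(0)|-C\Lambda^{-1/2}\big)_+^2}{\|f'-\gamma f\|^2+\mu\|f\|^2}.
\]
Let $\Lambda\to\infty$, and then take the supremum over $f$. By \eqref{eq:G}, equality holds in \eqref{eq:stieltjes} for all $\mu>0$. Uniqueness for the Stieltjes transform gives $\rho=\rho_x$. This proves \eqref{eq:local} at $x$. Points of type (C) are treated in Appendix~\ref{sec:closed}.

Convergence in $L^1$ follows from \eqref{eq:dom} and Lemma~\ref{lem:regular}. Since $\operatorname{div}\Bb=0$, we have $|\Bb|\dd x=\Bb\cdot\nf\dd S(y)\dd s$ on the finite lines. Integrating \eqref{eq:local} therefore gives \eqref{eq:trace}.\qed

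\subsection{The spectral gap}
The function $\nu_1$ is positive and continuous. It is non-increasing, since a trial function can be extended by zero to the left. The set of points whose line is longer than $\ell_*-\varepsilon$ is open and non-empty. Theorem~\ref{thm:weyl} thus gives $N(\nu_1(\ell_*-\varepsilon)+\varepsilon)\to\infty$, and the upper bound in Theorem~\ref{thm:gap} follows.

For the lower bound, let $\bar\ell<L'<L$. Extend $\eb$ to a smooth compactly supported field, with flow $\phi_s$. Let $V\geq0$ be smooth, with zero set $\overline\Omega$. By compactness,
\[
a=\min_{x\in\overline\Omega}\int_0^{L'}V(\phi_{-r}(x))\dd r>0 .
\]
Take a smooth $\zeta:\R\to[0,1]$ with $\zeta(0)=1$ and $\zeta=0$ on $[a,\infty)$, and set
\[
\tau(x)=L-L'+\int_0^\infty\zeta\Big(\int_0^sV(\phi_{-r}(x))\dd r\Big)\dd s .
\]
Then $\tau$ is smooth on $\overline\Omega$, $L-L'\leq\tau\leq L$, and $\eb\cdot\nabla\tau=1$ in $\Omega$.

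Let $f=f_{1,L}$ and $h_0=f'/f-\gamma$. The function $f$ is a multiple of $\sin(ks)$, $s$ or $\sinh(ks)$ for some $k>0$, and has no zero in $(0,L]$. So $h_0$ decreases on $(0,L]$ to $h_0(L)=0$. Moreover $h_0'+2\gamma h_0+h_0^2=-\nu_1(L)^2$. We may therefore use \eqref{eq:riccati} with $h=h_0\circ\tau\geq0$. With Lemma~\ref{lem:spin}, it gives
\[
\|Tu\|^2\geq\nu_1(L)^2\|u\|^2-C_Lb^{-1/4}\big(\|Tu\|^2+\|u\|^2\big).
\]
Let $b\to+\infty$, and then $L\to\bar\ell$.\qed

\section{Effective boundary operator: proof of Theorem~\ref{thm:large}}\label{sec:large}

In this section $b\to+\infty$ and $\varrho=\gamma/\sqrt b\to+\infty$. Let $\nabla_\Gamma$ be the tangential part of $\nabla_b$ on $\Gamma$. On sections of the line bundles $\mathcal L_\pm=\ker(\sigma\cdot\nf\mp1)$, define
\[
Q_\pm(f)=\int_\Gamma\big(|\nabla_\Gamma f|^2\pm b\,\Bb\cdot\nf\,|f|^2\big)\dd S .
\]

\subsection{Reduction to the boundary}
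The reduction is a coarse version of the one in \cite{HKR}. It has an error $o(b)$, which will be removed in Section~\ref{sec:susy}. Set $\delta=b^{-1/2}\varrho^{-1/4}$.

\begin{lemma}\label{lem:red}
\begin{enumerate}
\item There is a linear map $u\mapsto f$ from $\mathcal D_+$ to $H^1(\Gamma;\mathcal L_+)$ such that, with $E=\|Tu\|^2+b\|u\|^2$,
\[
\|f\|^2=\|u\|^2+o(E/b),\qquad Q_+(f)\leq\|Tu\|^2+o(E).
\]
The support of $f$ lies within distance $\delta$ of that of $u$. The same holds for $\mathcal D_-$, $T^*$, $\mathcal L_-$ and $Q_-$.
\item There is a linear $L^2$-isometry $f\mapsto u$ from $H^1(\Gamma;\mathcal L_+)$ to $\mathcal D_+$ such that
\[
\|Tu\|^2=Q_+(f)+o\big(\|\nabla_\Gamma f\|^2+b\|f\|^2\big).
\]
The support of $u$ lies within distance $\delta$ of that of $f$.
\end{enumerate}
The remainders are uniform in $u$ and $f$.
\end{lemma}

\begin{proof}
Use the coordinates $x=y-t\nf(y)$, in a gauge where $\Ab$ has no $\mathrm dt$ component. The volume element is $g\dd t\dd S$, with $g=1-2\kappa t+\mathcal O(t^2)$. Suppose first that $u$ is supported in $\{t\leq\delta\}$, and set $\tilde u=g^{1/2}u$. Integration by parts gives
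\[
\int|\partial_tu|^2g\dd t=\int\big(|\partial_t\tilde u|^2+\mathcal O(1)|\tilde u|^2\big)\dd t-\kappa|\tilde u(y,0)|^2 .
\]
The last term cancels the curvature term in \eqref{eq:robin}. Since $b\delta=o(\sqrt b)$, we may freeze the remaining coefficients at $t=0$. With norms in $L^2(\Gamma\times\R_+)$, we obtain
\begin{equation}\label{eq:collar}
\|Tu\|^2=\|(\partial_t+\gamma)\tilde u\|^2+\|\nabla_\Gamma\tilde u\|^2+b\langle\sigma\cdot\Bb(y)\tilde u,\tilde u\rangle+o\big(\|\nabla_\Gamma\tilde u\|^2+b\|u\|^2\big).
\end{equation}

Let $\chi$ be a cutoff with values in $[0,1]$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For (2), take $\tilde u=\psi(t)f(y)$, where $\psi$ is the normalized multiple of $\chi(t/\delta)e^{-\gamma t}$. Then $\|\psi'+\gamma\psi\|\leq C\delta^{-1}e^{-\gamma\delta/2}=o(\sqrt b)$, and \eqref{eq:collar} gives the claim.

For (1), note that $\|Tw\|\geq\gamma\|w\|$ for $w\in H^1_0$. Applying this to a truncation of $u$ gives
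\[
\delta^{-1}\|u\|_{L^2(\{t\geq\delta/2\})}\leq(\gamma\delta)^{-1}\big(\|Tu\|+C\delta^{-1}\|u\|\big)=o(\sqrt E).
\]
We may therefore replace $u$ by $\chi(t/\delta)u$. Then \eqref{eq:collar} gives $\|(\partial_t+\gamma)\tilde u\|^2+\|\nabla_\Gamma\tilde u\|^2\leq CE$, and so
\[
\|\tilde u-e^{-\gamma t}\tilde u(\cdot,0)\|\leq\gamma^{-1}\|(\partial_t+\gamma)\tilde u\|=o(\sqrt{E/b}).
\]
Let $\sqrt{2\gamma}\,e^{-\gamma t}f(y)$ be the orthogonal projection of $\tilde u$ onto the functions of this form with $f$ a section of $\mathcal L_+$. Since $\tilde u(\cdot,0)$ is such a section, this projection is within $o(\sqrt{E/b})$ of $\tilde u$. Also $\|\nabla_\Gamma f\|\leq\|\nabla_\Gamma\tilde u\|+C\|u\|$. Now (1) follows from \eqref{eq:collar}. The proof for $T^*$ is identical.
\end{proof}

\subsection{Spectral analysis of the effective operator}
Let $\Sigma$ be $\Gamma$ or a smooth open subset of $\Gamma$. Let $N_\Sigma(\varepsilon b)$ count the eigenvalues at most $\varepsilon b$ of $Q_+$ on $\Sigma$, with Dirichlet conditions. Demailly's theorem \cite[Th\'eor\`eme~2.16]{De} states that, for $\varepsilon>0$ outside a countable set,
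\[
\frac{2\pi}bN_\Sigma(\varepsilon b)\longrightarrow\int_\Sigma|\Bb\cdot\nf|\ \#\big\{j\geq0:\ (2j+1)|\Bb\cdot\nf|+\Bb\cdot\nf\leq\varepsilon\big\}\dd S .
\]
The integrand is read as $\varepsilon/2$ where $\Bb\cdot\nf=0$. The theorem is stated for integer $b$, but bounded changes of the connection or of the potential do not affect the limit. The integrand lies between $(\Bb\cdot\nf)_-$ and $(\Bb\cdot\nf)_-+\varepsilon/2$.

By Lemma~\ref{lem:red}(1) and the min-max principle, $N(\lambda)\leq N_\Gamma(\varepsilon b)$ eventually, for every $\varepsilon>0$. Hence
\begin{equation}\label{eq:mass}
\limsup\frac{2\pi}bN(\lambda)\leq\int_\Gamma(\Bb\cdot\nf)_-\dd S .
\end{equation}

\subsection{End of the proof}\label{sec:susy}
Take $\Sigma$ with closure in $\{\Bb\cdot\nf<0\}$. Choose $\chi\in C^\infty(\overline\Omega;[0,1])$ equal to $1$ near $\overline\Sigma$, with $\Bb\cdot\nf<0$ on $\Gamma\cap\operatorname{supp}\chi$. For $f$ supported near $\Gamma\cap\operatorname{supp}\chi$, we have $Q_-(f)\geq cb\|f\|^2$ with $c>0$. Lemma~\ref{lem:red}(1) for $T^*$ then gives, for all $v\in\mathcal D_-$,
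\[
b\|\chi v\|^2\leq C\|T^*(\chi v)\|^2\leq C_0\big(\|T^*v\|^2+\lambda^2\|v\|^2\big).
\]
So, if $u\in\mathcal D_+$ is supported in $\{\chi=1\}$,
\begin{equation}\label{eq:susy}
\sum_n\frac{\lambda_n^2|\langle u,u_n\rangle|^2}{\lambda_n^2+\lambda^2}=\big\langle(TT^*+\lambda^2)^{-1}Tu,Tu\big\rangle
=\sup_{v\in\mathcal D_-\setminus\{0\}}\frac{|\langle Tu,v\rangle|^2}{\|T^*v\|^2+\lambda^2\|v\|^2}\leq\frac{C_0}b\|Tu\|^2 .
\end{equation}

By Lemma~\ref{lem:red}(2), there are $N_\Sigma(\varepsilon b)$ orthonormal spinors $w_j\in\mathcal D_+$, supported within distance $\delta$ of $\Sigma$, with $\|Tw_j\|^2\leq2\varepsilon b$. Let $\Pi_\lambda$ be the projection onto the span of the $u_n$ with $\lambda_n\leq\lambda$. By \eqref{eq:susy}, $\|(1-\Pi_\lambda)w_j\|^2\leq4C_0\varepsilon$. For every relatively open set $O\subset\overline\Omega$ containing $\overline\Sigma$, Bessel's inequality gives
\[
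\sum_{\lambda_n\leq\lambda}\int_O|u_n|^2\dd x\geq\sum_j\|\Pi_\lambda w_j\|^2\geq(1-4C_0\varepsilon)N_\Sigma(\varepsilon b).
\]
Given $O$, we pass to the limit, let $\varepsilon\to0$, and then let $\Sigma$ exhaust $O\cap\{\Bb\cdot\nf<0\}$. This yields
\[
\liminf\frac{2\pi}b\sum_{\lambda_n\leq\lambda}\int_O|u_n|^2\dd x\geq\int_{O\cap\Gamma}(\Bb\cdot\nf)_-\dd S .
\]
Together with \eqref{eq:mass}, this proves the weak convergence. The formula for $N(\lambda)$ follows because $\int_\Gamma\Bb\cdot\nf\dd S=0$.\qed

\appendix
\section{Closed magnetic lines}\label{sec:closed}

Let $x$ be regular of type (C), on a line of length $\ell$. We use the notation of Section~\ref{sec:beam}, with $s$ running over $\R$.

\subsection{The phase $\theta$}
The operators $X_j=\Pi Y_j\Pi$ satisfy $[X_1,X_2]=-i$ and act irreducibly on $\ker\D_\perp$. The compression of $Y\cdot\partial_Y+1$ to this kernel vanishes. Indeed, it is diagonal in the basis $(Y_1+iY_2)^ne^{-|Y|^2/4}$, and its diagonal entries are both real and purely imaginary. By \eqref{eq:M}, $\Pi M\Pi$ is therefore the Weyl quantization $Q_s(X)$ plus a real scalar. The Heisenberg equations for \eqref{eq:transport} are
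\[
\dot X_1=-\partial_2Q_s(X),\qquad\dot X_2=\partial_1Q_s(X).
\]

On the other hand, the magnetic lines are tangent to the kernel of the $2$-form $\mathrm d\Ab$. In the variable $X=\sqrt\omega\,y$, the main part of \eqref{eq:gauge} is $\frac12(X_2\,\mathrm dX_1-X_1\,\mathrm dX_2)+Q_s(X)\,\mathrm ds$. So the linearized flow of the lines solves the same system.

The frames at $s=\ell$ and $s=0$ differ by a rotation about $\eb_3$. Compose the propagator of \eqref{eq:transport} over $[0,\ell]$ with the unitary operator induced by this change of frame on $Y$ and on the spin. The resulting operator transforms $(X_1,X_2)$ by the linearized Poincar\'e map, which is the identity. By irreducibility it is a scalar, and we denote it by $e^{-i\theta(x)}$. It depends continuously on the pair $(x,\ell)$, hence measurably on $x$.

The construction of $\Psi_1$ and the radial cutoff commute with the change of frame, and $\varphi$ increases by $\Phi$ after one turn. Hence one turn multiplies the beam $w_b$ by $e^{-i(b\Phi+\theta)}$.

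\subsection{Proof of \eqref{eq:local} on a closed line}
By the above, each $v_j=e^{i\xi_js}w_b$ is a well-defined smooth spinor with compact support in $\Omega$. Take a sequence $b\to+\infty$ along which $\rho_x^b\to\rho$ vaguely and $e^{ib\Phi}$ converges. After relabelling, each $\xi_j$ converges, and $\rho_x$ converges to a measure $\rho_\infty$. It suffices to prove that $\rho=\rho_\infty$.

By \eqref{eq:fw},
\[
Tv_j=(i\xi_j-\gamma)v_j+o(1),\qquad T^*v_j=(-i\xi_j-\gamma)v_j+o(1).
\]
So $(v_j,a_jv_j)$ is an $o(1)$-quasimode of $H$ for the value $(\xi_j^2+\gamma^2)^{1/2}$, for a suitable constant $a_j$ with $|a_j|=1$.

Let $\nu$ be an atom of $\rho_\infty$, and let $v$ be the sum of the $m\in\{1,2\}$ spinors $v_j$ associated with $\nu$. Then $\|v\|^2\to m\ell$, and $v$ has profile $mW$ at $x$. Fix $\varepsilon>0$. Since $H^2=T^*T\oplus TT^*$, the component of $v$ on the $u_n$ with $|\lambda_n-\nu|>\varepsilon$ tends to zero in $L^2$. It is bounded in $\tn\cdot$, so its profile vanishes by \eqref{eq:profile}. Applying Lemma~\ref{lem:sup} and the Cauchy--Schwarz inequality to the other component gives
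\[
\rho([\nu-\varepsilon,\nu+\varepsilon])\geq\frac{m^2}{m\ell}=\rho_\infty(\{\nu\}).
\]
Thus $\rho\geq\rho_\infty$.

By the Poisson summation formula, $\int(\lambda^2+\mu)^{-1}\mathrm d\rho_\infty=\frac1{2k}+\mathcal O(e^{-k\ell})$, where $k=\sqrt{\gamma^2+\mu}$. Comparing with \eqref{eq:stieltjes}, we find
\[
0\leq\int\frac{\mu}{\lambda^2+\mu}\,\mathrm d(\rho-\rho_\infty)(\lambda)\leq C\mu e^{-ck}.
\]
Letting $\mu\to\infty$ gives $\rho=\rho_\infty$.\qed

\end{document}
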